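\documentclass[11pt,oneside,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,mathtools,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{d}}
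\newcommand{\dBL}{\mathsf{d}_{\mathrm{BL}}}
\newcommand{\avg}{\frac1n\sum_{i=1}^n}

\begin{document}

\title{Optimal uniform-in-time convergence and Gaussian fluctuations for diffusing particles with nonlinear boundary reactivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ diffusions that reflect off a moving boundary and are killed there according to their local times, while each killing advances the boundary and alters its reactivity. Fausti and S{\o}jmark showed that, on bounded time intervals, this system converges to the solution of a free boundary problem. We prove that the boundary and the killed proportion converge at the rate $n^{-1/2}$, with Gaussian tails, in the supremum norm over the entire time axis. The empirical measure converges at the same rate at every time. No smallness, monotonicity or confinement is required, the delay kernel may be any probability density, and the constants do not depend on the initial law. We further obtain a functional central limit theorem on $[0,\infty]$, which shows that the rate is optimal and covers the final size of the epidemic that the system models. The proofs rest on a feedback coupling whose cost is generated only near the boundary. Finally, we show that uniformity in time can fail if the reactivity may vanish, and we find the threshold for uniformity in the kernel.
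\end{abstract}

\section{Introduction}

We study the particle system introduced by Fausti and S{\o}jmark in \cite{FS22}. It consists of $n$ diffusions on the line, kept above a common moving boundary by reflection. A particle is killed once its local time at the boundary, weighted by the current reactivity, exceeds an exponential threshold. The killed particles determine, with a delay, both the position of the boundary and its reactivity. The main result of \cite{FS26} is that this system converges on every bounded time interval to the unique solution of a free boundary problem with a nonlinear Robin condition. That result is obtained by compactness and gives no rate.

Our central contribution is to determine the size and the law of the error, over the whole lifetime of the system. We show that the killing times satisfy a Dvoretzky--Kiefer--Wolfowitz inequality \cite{DKW56}, as though they were independent, and that their empirical process has a Gaussian limit on $[0,\infty]$. Along the way, we remove the moment conditions on the initial law, the regularity conditions on the delay kernel, and the time regularity of the diffusion coefficient.

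Uniformity in time is usually a consequence of ergodicity or of weak interaction. Here it has a different origin. A particle feels the others only when it is close to the boundary, and it cannot spend long there without being killed. Errors are therefore amplified according to a clock whose total running time is bounded.

\subsection{The epidemic model and its final size}

In the interpretation of \cite{FS22}, a particle records how well an individual is shielded from a disease, the boundary $A^n$ is the front of the epidemic, and the killing time $\tau^i$ is a time of infection. Placing the initial front at the origin, the infected proportion, the front and the contagiousness are
\begin{equation}\label{eq:IAC}
I^n_t=\avg\one_{\tau^i\le t},\qquad A^n_t=\alpha J^n_t,\qquad C^n_t=J^n_t-J^n_{t-\bar d},\qquad\text{where } J^n=\varrho*I^n.
\end{equation}
Here $(\varrho*u)_t=\int_0^t\varrho(t-s)u_s\ds$ for $t\ge0$, and all these processes vanish at negative times. Individual $i$ is infected with hazard $\gamma(t,C^n_t)\di\ell^i_t$, where $\ell^i$ is its local time along the front.

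Let $I$ denote the mean-field limit of $I^n$. For i.i.d.\ starting points, our main estimate gives
\begin{equation}\label{eq:DKW}
\Prob\Bigl(\sqrt n\,\sup_{t\ge0}|I^n_t-I_t|>x\Bigr)\le \kappa\, e^{-x^2/\kappa},\qquad x>0,\ n\ge1,
\end{equation}
with one constant $\kappa$ for all initial laws. In particular, the final size $I^n_\infty$ converges to $I_\infty$, which does not follow from convergence on bounded intervals. We also show that it is asymptotically normal.

\subsection{Elastic killing and the supercooled Stefan problem}

The system belongs to a family of models in which Brownian particles drive their own boundary. The mean-field limit for reflection off an inert barrier was found by Barnes \cite{Bar20}. Elastic killing with constant reactivity and an instantaneous response of the boundary was studied by Baker and Shkolnikov \cite{BS22} and by Hambly and Meier \cite{HM22}. The latter reduce it to the absorbing model behind the supercooled Stefan problem, by adding the exponential threshold to the starting point. For independent particles in a fixed domain with a Robin condition, fluctuations were described by Chen and Fan \cite{CF15}.

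The quantitative results closest to ours are those of Blore, Flynn and Hambly \cite{BFH26}. They treat absorbed Brownian particles with instantaneous feedback, in the weak feedback regime of \cite{LS20}. They prove a sub-Gaussian bound at scale $n^{-1/2}$ and a functional central limit theorem on bounded intervals, with a limit given by a Volterra equation of the same type as \eqref{eq:volterra} below. Their particles start from a Poisson configuration, and they note that the Dvoretzky--Kiefer--Wolfowitz inequality gives the bound for i.i.d.\ particles. The bound is proved by trapping the barrier between two shifts of its limit, which uses both monotonicity and the weakness of the feedback. Neither is available here: $C^n$ is not monotone in $I^n$, the coefficients depend on time and position, and $\alpha$ is arbitrary. On the other hand, our feedback always passes through a kernel, so our theorems do not contain theirs.

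\section{Rate and fluctuations in the mean-field limit}\label{sect:main}

This section sets up the particle system and its limit, and then states the results. It closes with an outline of the proofs and the origin of the techniques.

\subsection{The interacting particle system}

The random inputs are starting points $X^i_0\ge0$, Brownian motions $B^i$ and standard exponential variables $\chi^i$, for $i\le n$, all mutually independent. The starting points need not be identically distributed. We use the usual augmentation $(\mathcal F_t)$ of the filtration that reveals all $X^i_0$ and $\chi^i$ at time zero and the Brownian motions up to time $t$.

\begin{assumption}[Structural conditions]\label{ass}
There is a constant $L\ge1$ such that:
\begin{itemize}
\item $b(t,x)$ and $\sigma(t,x)$ are Borel on $[0,\infty)\times\R$ and $L$-Lipschitz in $x$, with $|b(t,0)|\le L$ and $1/L\le\sigma\le L$;
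\item $\gamma:[0,\infty)\times\R\to[0,L]$ is $L$-Lipschitz, and $\gamma(t,\cdot)\ge1/L$ for $t\ge L$;
\item $\alpha\in[0,L]$, $\bar d>0$, and $\varrho$ is a probability density on $[0,\infty)$ with
\begin{equation}\label{eq:kernel}
2\alpha\|\gamma\|_\infty\int_0^\infty(\varrho(s)-L)^+\ds\le1-1/L.
\end{equation}
\end{itemize}
\end{assumption}

Every probability density satisfies \eqref{eq:kernel} once $L$ is large enough, so this condition only records how our constants depend on $\varrho$. If $2\alpha\|\gamma\|_\infty<1$, a single $L$ serves for all kernels.

\begin{rmk}[Finite horizons]\label{rmk:finite}
For statements on $[0,T]$, the bounds are needed only for $t\le T$, and $\gamma$ may vanish. Indeed, for $t>T$ one can put $b=0$, $\sigma=1$ and $\gamma(t,c)=\gamma(T,c)+(t-T)\wedge1$, and then enlarge $L$. Moreover, only the values of $\gamma(t,c)$ for $c\in[0,1]$ affect the system. Hence the setting of \cite{FS26} is covered on every $[0,T]$.
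\end{rmk}

By an \emph{environment} we mean a bounded, continuous, adapted process $S$ with $S_t=0$ for $t\le0$. We call it \emph{monotone} if it is non-decreasing and at most $1$. Given inputs $(X_0,B,\chi)$, the particle in the environment $S$ is defined by
\begin{equation}\label{eq:particle}
\left\{\begin{array}{l}
\di X^S_t=b(t,X^S_t)\dt+\sigma(t,X^S_t)\di B_t+\di K^S_t,\qquad X^S_0=X_0,\qquad X^S_t\ge\alpha S_t,\\[4pt]
g^S_t=2\gamma(t,S_t-S_{t-\bar d}),\qquad \Lambda^S_t=\int_0^tg^S_s\di K^S_s,\qquad \tau^S=\inf\{t:\Lambda^S_t\ge\chi\},
\end{array}\right.
\end{equation}
where $K^S$ is continuous, starts at zero, and increases only when $X^S=\alpha S$. In the notation of \cite{FS26}, $K=\ell/2$. Skorokhod's formula
\begin{equation}\label{eq:skorokhod}
K^S_t=\sup_{u\le t}\Bigl(\alpha S_u-X_0-\int_0^ub(s,X^S_s)\ds-\int_0^u\sigma(s,X^S_s)\di B_s\Bigr)^+
\end{equation}
and Picard iteration give a unique strong solution. We let $X^S$ run on after $\tau^S$.

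The particle system $(X^i,K^i,\Lambda^i,\tau^i)_{i\le n}$ is given by \eqref{eq:particle} with inputs $(X^i_0,B^i,\chi^i)$ and the common monotone environment $S=J^n$ from \eqref{eq:IAC}. It is constructed from one killing time to the next. By lack of memory, renewing the exponential variables after each killing does not change its law, so this is the system of \cite{FS22,FS26}. The empirical measure of the survivors is
\[
P^n_t=\avg\one_{t<\tau^i}\,\delta_{X^i_t}.
\]

\subsection{The mean-field problem}

\begin{defn}[Mean-field solution]\label{def:mf}
Let $P_0$ be a probability measure on $[0,\infty)$. A mean-field solution is a non-decreasing function $I:[0,\infty)\to[0,1]$ such that $I_t=\Prob(\bar\tau\le t)$ for all $t$, where $(\bar X,\bar K,\bar\Lambda,\bar\tau)$ is the particle with $X_0\sim P_0$ in the environment $J=\varrho*I$. We then set
\[
A=\alpha J,\qquad C_t=J_t-J_{t-\bar d},\qquad g=g^J,\qquad \nu_t=\Prob(\bar X_t\in\cdot\,,\ t<\bar\tau).
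\]
\end{defn}

Let $\mathcal M$ be the class of non-decreasing $1$-Lipschitz functions $f:\R\to[0,1]$. For sub-probability measures we use the distance
\[
\dist(\nu,\nu')=\sup_{f\in\mathcal M}|\langle\nu-\nu',f\rangle|.
\]
It metrises weak convergence, and splitting $\phi$ into monotone parts gives
\begin{equation}\label{eq:test}
|\langle\nu-\nu',\phi\rangle|\le2\bigl(\|\phi\|_\infty+\|\phi'\|_\infty+\|\phi'\|_{L^1}\bigr)\,\dist(\nu,\nu').
\end{equation}
We write $\dBL$ for the supremum over all $1$-Lipschitz $f:\R\to[-1,1]$.

\begin{notation}
The letter $\kappa$ denotes a finite constant that depends only on $L$ and may change between occurrences. Further dependencies appear as subscripts. We write $|u|^*_t=\sup_{s\le t}|u_s|$, and $\|\cdot\|_p$ is the norm of $L^p(\Prob)$.
\end{notation}

\subsection{Well-posedness, convergence and fluctuations}

Assumption \ref{ass} is in force from now on, unless stated otherwise.

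\begin{thm}[Well-posedness and stability]\label{thm:wp}
For every $P_0$ there is a unique mean-field solution, and it is continuous. The solutions started from $P_0$ and $P_0'$ satisfy
\begin{equation}\label{eq:stab}
\sup_{t\ge0}\dist(\nu_t,\nu'_t)\le\kappa\,\dBL(P_0,P_0').
\end{equation}
\end{thm}

\begin{thm}[Uniform-in-time mean-field limit]\label{thm:main}
Let $I$ be the mean-field solution started from any $P_0$. For all $n\ge1$, $r\ge1$ and $t_0\ge0$, with probability at least $1-\kappa e^{-r}$,
\[
\sup_{t\ge0}\bigl(|I^n_t-I_t|+|A^n_t-A_t|\bigr)+\sup_{t\in[t_0,t_0+1]}\dist(P^n_t,\nu_t)\le\kappa\Bigl(\dBL(\E P^n_0,P_0)+\sqrt{\frac rn}\,\Bigr).
\]
\end{thm}

The first term on the right vanishes if the $X^i_0$ have law $P_0$, which gives \eqref{eq:DKW}. By a union bound, the supremum over $[t_0,t_0+1]$ can be extended to $[0,T]$ if $r$ is replaced by $r+\log(1+T)$ on the right-hand side. So the empirical measures converge uniformly over horizons $T=e^{o(n)}$.

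Under the hypotheses of \cite{FS26} we have $\dBL(\E P^n_0,P_0)\to0$. Remark \ref{rmk:finite} and \eqref{eq:test} then give the convergence in \cite[Theorem 2.3]{FS26}, now with a rate. As the two limits must agree, in that case $\nu_t=v(t,x)\di x$ for $t>0$, where $(v,A)$ is the solution of the free boundary problem in \cite[Theorem 2.2]{FS26}. Outside those hypotheses we describe the limit by Definition \ref{def:mf} and make no claim about the regularity of a density.

To state the fluctuation result, we need the response of the mean-field particle to a change of environment. For $\phi\in C^1_b(\R)$ and a deterministic environment $j$, let
\begin{equation}\label{eq:response}
\mathcal L^\phi_tj=\frac{\mathrm d}{\mathrm d\eps}\Big|_{\eps=0+}\E\bigl[\phi(X^{J+\eps j}_t)\exp(-\Lambda_t^{J+\eps j})\bigr].
\end{equation}
Proposition \ref{prop:response} gives a formula for this derivative and shows that it is a bounded linear functional of $j|_{[0,t]}$. Let $\mathbb G_t(\phi)$ be the centred Gaussian field with the same covariance as $\phi(\bar X_t)\one_{t<\bar\tau}$. Then $-\mathbb G_t(\one)=\mathbb B(I_t)$ for a standard Brownian bridge $\mathbb B$.

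\begin{thm}[Gaussian fluctuations]\label{thm:clt}
Suppose that the $X^i_0$ have law $P_0$ and that $\partial_c\gamma(t,c)$ exists and is continuous. Then $\xi^n=\sqrt n(I^n-I)$ converges in law, in the uniform topology on $[0,\infty]$, to a centred Gaussian process $\xi$ that is continuous on $[0,\infty]$. It is the unique continuous solution of
\begin{equation}\label{eq:volterra}
\xi_t+\mathcal L^{\one}_t(\varrho*\xi)=\mathbb B(I_t),\qquad 0\le t<\infty.
\end{equation}
Jointly with this, and for any finite number of pairs $(t,\phi)\in[0,\infty)\times C^1_b(\R)$,
\[
\sqrt n(A^n-A)\Rightarrow\alpha\,\varrho*\xi\qquad\text{and}\qquad\sqrt n\,\langle P^n_t-\nu_t,\phi\rangle\Rightarrow\mathbb G_t(\phi)+\mathcal L^\phi_t(\varrho*\xi).
\]
For every $T\in(0,\infty]$ with $I_T>0$, the sequence $\sqrt n\,\E|I^n-I|^*_T$ has a finite and strictly positive limit. In particular, the rate in Theorem \ref{thm:main} is optimal.
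\end{thm}

\subsection{Sharpness}

Theorem \ref{thm:main} has three restrictions that one might hope to remove: the lower bound on $\gamma$ at large times, the dependence of $\kappa$ on the kernel when $2\alpha\|\gamma\|_\infty\ge1$, and the finite time window for $P^n$. None of them can be dropped.

\begin{prop}[Counterexamples]\label{prop:sharp}\leavevmode
\begin{enumerate}
\item[(i)] There are coefficients satisfying Assumption \ref{ass}, except for the condition $\gamma\ge1/L$, and i.i.d.\ starting points such that $\liminf_n\Prob(I^n_\infty-I_\infty\ge c)\ge1/2$ for some $c>0$.
\item[(ii)] Let $b=0$, $\sigma=1$, and let $\gamma>0$ be constant. Then the constants in Theorems \ref{thm:wp} and \ref{thm:main} can be chosen independently of $\varrho$ if and only if $2\alpha\gamma<1$.
\item[(iii)] There are coefficients satisfying Assumption \ref{ass} and i.i.d.\ starting points for which $\sup_{t\ge0}\dist(P^n_t,\nu_t)$ does not tend to zero in probability.
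\end{enumerate}
\end{prop}

\subsection{Overview of the analysis and related works}

Section \ref{sect:decoupled} collects facts about particles in a given environment. Driving two such particles by the same noise gives Lipschitz estimates, but their constants grow with the horizon. In Section \ref{sect:coupling} we therefore pull a mean-field particle towards each true particle by a feedback drift, and pay for this by a change of measure. This device is the asymptotic, or generalised, coupling of \cite{HMS11}, which was applied to stability and sensitivity in \cite{KS20}. Girsanov's theorem was used for propagation of chaos in \cite{Lac18,Jab19}. What we add is a Lyapunov function that is not increased by either reflection term and has a source only near the boundary. It bounds the cost of the control by the time that the particles spend alive there.

In Section \ref{sect:uniform} we average these bounds and close a pathwise Gr\"onwall inequality. We use the compensated martingale of \cite[Theorem 2.5]{FS22}, together with a variant for coupled pairs. Section \ref{sect:clt} proves the central limit theorem. It requires the derivative of a reflected diffusion with respect to its barrier, which restarts at each visit to the barrier. This structure is familiar from derivatives with respect to the initial point and other parameters \cite{DZ05,LR19}, and we give a direct proof for Lipschitz coefficients. Section \ref{sect:sharp} contains the counterexamples. The density and energy estimates of \cite{FS26} are not used.

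\section{Decoupled particles}\label{sect:decoupled}

Let $\mathcal A=b\,\partial_x+\frac12\sigma^2\partial_{xx}$. By translating a fixed profile, we choose a smooth non-increasing $\psi$ that equals $1$ on $(-\infty,\alpha]$ and $0$ on $[\alpha+1,\infty)$. Put $\Psi(x)=-\int_x^\infty\psi(y)\di y$ and $R=2\alpha+2$. On $[0,\infty)$, the functions $\Psi$, $\mathcal A\Psi$ and $\sigma\psi$ are bounded by $\kappa$, are $\kappa$-Lipschitz in $x$, and vanish beyond $\alpha+1$.

In a monotone environment the boundary stays in $[0,\alpha]$, where $\Psi'=1$. It\^o's formula thus gives
\begin{equation}\label{eq:K}
\di K^S_t=\di\Psi(X^S_t)-\mathcal A\Psi(t,X^S_t)\dt-(\sigma\psi)(t,X^S_t)\di B_t.
\end{equation}
Hence $\E[K^S_{t+1}-K^S_t]\le\kappa$ and $\|K^S_T\|_p\le\kappa_{T,p}$, whatever the initial law. We also have
\begin{equation}\label{eq:gvar}
|\mathrm dg^S_t|\le\kappa(\mathrm dt+\mathrm dS_t+\mathrm dS_{t-\bar d}).
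\end{equation}

\subsection{Existence and uniqueness}

\begin{lemma}[Dependence on the environment]\label{lem:lip}
Let $S$ and $S'$ be environments, with $S$ monotone. For the same inputs, $t\le T$ and $p\ge2$,
\begin{gather*}
\bigl\||X^S-X^{S'}|^*_t+|K^S-K^{S'}|^*_t\bigr\|_p\le\kappa_{T,p}\bigl\||S-S'|^*_t\bigr\|_p,\\
\bigl\||\Lambda^S-\Lambda^{S'}|^*_t\bigr\|_2\le\kappa_T\bigl\||S-S'|^*_t\bigr\|_4.
\end{gather*}
\end{lemma}
\begin{proof}
The right-hand side of \eqref{eq:skorokhod} is $1$-Lipschitz in the supremum norm of the path in brackets. The first bound therefore follows from the Burkholder--Davis--Gundy and Gr\"onwall inequalities, after localisation. Next,
\[
\Lambda^S_t-\Lambda^{S'}_t=\int_0^tg^S\di(K^S-K^{S'})+\int_0^t(g^S-g^{S'})\di K^{S'}.
\]
We integrate the first term by parts, using \eqref{eq:gvar}. In the second we use $|g^S-g^{S'}|^*_t\le\kappa(1\wedge|S-S'|^*_t)$. This gives $|\Lambda^S-\Lambda^{S'}|^*_t\le\kappa_T|K^S-K^{S'}|^*_t+\kappa|S-S'|^*_tK^S_T$, and H\"older's inequality concludes.
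\end{proof}

For a path $u$ on $[0,T]$, let $[u]_\beta=\sup_{t\le T}e^{-\beta t}|u_t|$. Then
\begin{equation}\label{eq:weight}
\sup_{t\le T}e^{-\beta t}|\varrho*u|^*_t\le[u]_\beta\int_0^\infty e^{-\beta s}\varrho(s)\ds,
\end{equation}
and the integral tends to zero as $\beta\to\infty$. The map $I\mapsto1-\E\exp(-\Lambda^{\varrho*I})$ sends non-decreasing $[0,1]$-valued functions to continuous ones of the same kind. By Lemma \ref{lem:lip} and \eqref{eq:weight}, it is a contraction for $[\cdot]_\beta$ when $\beta$ is large. Since $T$ is arbitrary, this proves existence and uniqueness in Theorem \ref{thm:wp}. No lower bound on $\gamma$ was used.

\subsection{Independent copies}

From now on $P_0$ is fixed, and with it $I$, $J$, $A$, $g$ and $\nu$. Let $(\bar X^i,\bar K^i,\bar\Lambda^i,\bar\tau^i)$ be the particle with inputs $(X^i_0,B^i,\chi^i)$ in the environment $J$. These particles are independent. Denote their killed proportion by $\bar I^n$ and their empirical measure by $\bar P^n$.

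\begin{lemma}[Concentration for independent particles]\label{lem:indep}
For $t_0\ge0$, the variable
\[
F=|\bar I^n-\E\bar I^n|^*_\infty+\sup_{t\in[t_0,t_0+1]}\dist(\bar P^n_t,\E\bar P^n_t)
\]
satisfies $\Prob(F>v)\le\kappa e^{-nv^2/8}$ for all $v>0$.
\end{lemma}
\begin{proof}
Changing one particle changes $F$ by at most $2/n$. McDiarmid's inequality \cite{McD89} gives $\Prob(F>\E F+v)\le e^{-nv^2/2}$, so it suffices to show that $\E F\le\kappa/\sqrt n$.

Both terms of $F$ are suprema of centred empirical processes over classes of $[0,1]$-valued functions. By symmetrisation and Dudley's bound \cite[Lemma 2.3.6 and Corollary 2.2.8]{vdVW96}, such a supremum has mean at most
\[
\frac{\kappa}{\sqrt n}\,\E\int_0^1\sqrt{1+\log\mathcal N(v)}\di v,
\]
where $\mathcal N(v)$ is the $v$-covering number of the class in $L^2$ of the empirical law of the particles. We also use that the monotone functions $\R\to[0,1]$ have $\log\mathcal N(v)\le\kappa/v$ in $L^2$ of any probability measure \cite[Theorem 2.7.5]{vdVW96}. This settles the first term, since $\one_{\bar\tau\le t}$ is monotone in $\bar\tau$.

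For the second term, let $\varphi_{u,t}$ be the flow of $\dot x=b(t,x)$, which is increasing in $x$. Let $h^i$ be the $\frac14$-H\"older constant of $\int\sigma(s,\bar X^i_s)\di B^i_s$ on $[t_0,t_0+1]$, so that $\E h^i\le\kappa$. For $u\le t$ in this interval and $f\in\mathcal M$, Gr\"onwall's inequality gives
\begin{equation}\label{eq:net}
\avg\bigl|f(\bar X^i_t)\one_{t<\bar\tau^i}-f(\varphi_{u,t}(\bar X^i_u))\one_{u<\bar\tau^i}\bigr|^2\le h\,(t-u)^{1/4}+w_t-w_u,
\end{equation}
where $h=\frac{e^L}n\sum_ih^i$ and $w=\bar I^n+\frac{e^L}n\sum_i\bar K^i$. Put $\Xi=2+h+w_{t_0+1}-w_{t_0}$, so that $\E\Xi\le\kappa$. Take a grid of mesh $(v^2/2\Xi)^4$, and add the times at which $w-w_{t_0}$ first reaches each multiple of $v^2/2$. This gives at most $\kappa(\Xi/v^2)^4$ times, and for each $t$ one of them, $u\le t$, makes \eqref{eq:net} at most $v^2$. Since $f\circ\varphi_{u,t}$ is monotone, we get $\log\mathcal N(2v)\le\kappa/v+\kappa\log(\Xi/v)$. The entropy integral thus has mean at most $\kappa$.
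\end{proof}

\subsection{Time spent near the boundary}

\begin{lemma}[Occupation bound]\label{lem:occ}
Let $(Y,K)$ solve the reflected equation in \eqref{eq:particle} in a monotone environment, with an additional adapted drift $u_t\dt$. Then $O_t=\int_0^t\one_{Y_s\le R}\ds$ satisfies
\[
O_t\le\kappa\Bigl(1+K_t+\int_0^tu_s^2\ds\Bigr)+N_t,\qquad t\ge0,
\]
where $N$ is a stochastic integral against $B$ with $\langle N\rangle\le\kappa O$.
\end{lemma}
\begin{proof}
Choose $c_2$ and then $c_1$, depending only on $L$, so that $f(x)=-c_1e^{-c_2(x\wedge R)}$ satisfies $\mathcal Af\le-2$ on $[0,R]$, with left derivatives at $R$. The function $f$ is bounded and concave on $[0,\infty)$, so its kink contributes a non-positive term to the It\^o--Tanaka formula. Hence
\[
\di f(Y_t)\le\one_{Y_t\le R}(-2+\kappa|u_t|)\dt+\kappa\di K_t+\di N_t.
\]
Now use $\kappa|u|\le1+\kappa^2u^2$ and integrate.
\end{proof}

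\section{A controlled coupling}\label{sect:coupling}

Fix a monotone environment $S$, and write $(X,K,\Lambda,\tau)$ for the particle in it. We pair it with a process $Y$ that lives in the mean-field environment $J$ and uses the same $B$ and $\chi$:
\begin{equation}\label{eq:Y}
\left\{\begin{array}{l}
\di Y_t=b(t,Y_t)\dt+\sigma(t,Y_t)\di B_t+\lambda(X_t-Y_t)\one_{t<\zeta}\dt+\di\tilde K_t,\qquad Y_t\ge A_t,\\[4pt]
\tilde\Lambda_t=\int_0^tg_s\di\tilde K_s,\qquad\tilde\tau=\inf\{t:\tilde\Lambda_t\ge\chi\},\qquad\zeta=\tau\vee\tilde\tau.
\end{array}\right.
\end{equation}
Here $\tilde K$ is the reflection term, and $\lambda$ is a constant that will be chosen in terms of $L$. To construct $Y$, solve the equation with the control switched on, and switch it off once both particles are dead.

\subsection{Pathwise estimates}

Let $\delta_t=|S-J|^*_t\le1$ and $\mu_t=J_t+J_{t-\bar d}\le2$. On $[0,\zeta]$ define
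\[
G=X-Y,\qquad\Phi=\bigl[(G-\alpha\delta\psi(X))^+\bigr]^2+\bigl[(-G-\alpha\delta\psi(Y))^+\bigr]^2,
\]
and keep both constant after $\zeta$. Near the boundary, $\Phi$ ignores the part of the gap that is forced by the difference between the two barriers. We further set $z_t=\one\{t<\zeta,\ X_t\vee Y_t\le R\}$ and
\begin{align*}
H_t&=\int_0^{t\wedge\zeta}(\Phi_s+\delta_s^2z_s)\ds,\qquad V_t=K_{t\wedge\tau}+\int_0^{t\wedge\tau}\one_{X_s\le R}\ds+\int_0^{t\wedge\tilde\tau}\one_{Y_s\le R}\ds,\\
D_t&=\int_0^{t\wedge\zeta}g_s\di(K_s-\tilde K_s)+\int_0^{t\wedge\tau}(g^S_s-g_s)\di K_s.
\end{align*}
The process $H$ will bound the cost of the control, and $V$ is the clock mentioned in the introduction. Note that $z_t\dt\le\mathrm dV_t$.

The process $D$ compares the hazards. Up to time $\tau$ it equals $\Lambda-\tilde\Lambda$, and afterwards $D_t+\tilde\Lambda_{t\wedge\zeta}\ge\chi$. Writing $\Theta=\Lambda\wedge\chi$ and $\tilde\Theta=\tilde\Lambda\wedge\chi$, we therefore have
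\begin{equation}\label{eq:ThetaD}
|\Theta_t-\tilde\Theta_t|\le|D_t|,\qquad t\ge0.
\end{equation}

\begin{prop}[Coupling estimates]\label{prop:coupling}
For a suitable $\lambda$ depending only on $L$, and for all $t\ge0$,
\begin{align}
|G_t|&\le\kappa\sqrt{\Phi_t}+\alpha\delta_tz_t+\alpha\delta_\zeta\one_{\zeta\le t},\label{eq:cG}\\
\Phi_t+H_t&\le G_0^2+\kappa\int_0^t\delta^2\di V+N^1_t,\label{eq:cPhi}\\
|D_t|&\le2\|\gamma\|_\infty|G_t|+\kappa\Bigl(|G_0|+\int_0^t|G|\di\mu+\int_0^t\delta\di V+H_t+\sqrt{H_tV_t}\Bigr)+|N^2_t|,\label{eq:cD}\\
V_t&\le\kappa(1+\chi+H_t)+N^3_t.\label{eq:cV}
\end{align}
Here the $N^k$ are stochastic integrals against $B$ with
\[
\mathrm d\langle N^1\rangle\le\kappa(1\wedge\Phi)\di H,\qquad\mathrm d\langle N^2\rangle\le\kappa\di H,\qquad\langle N^3\rangle\le\kappa(1+V).
\]
\end{prop}
\begin{proof}
Let $y=\one\{X\wedge Y\le\alpha+1\}$. On $[0,\zeta]$ we have $|G|\le\sqrt\Phi+\alpha\delta y$. If $y=1$ and $X\vee Y>R$, then $|G|>\alpha+1$ and so $\Phi\ge1$. Thus
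\begin{equation}\label{eq:y}
y\le z+(1\wedge\Phi)\qquad\text{on }[0,\zeta).
\end{equation}
This proves \eqref{eq:cG}, and it shows that
\begin{equation}\label{eq:cost}
(G_t^2+\delta_t^2y_t)\one_{t<\zeta}\dt\le\kappa\di H_t.
\end{equation}

For \eqref{eq:cPhi}, put $U=G-\alpha\delta\psi(X)$. Since $\psi'=0$ on $[0,\alpha]$, on $[0,\zeta)$ we have
\[
\di U=(a-\lambda G)\dt+v\di B+\di K-\di\tilde K-\alpha\psi(X)\di\delta,
\]
where $|a|+|v|\le\kappa(|G|+\delta y)$ and $|v|\le\kappa$, with constants that do not depend on $\lambda$. When $K$ increases, $X=\alpha S$ and $Y\ge\alpha J$, so that $G\le\alpha\delta$ and $\psi(X)=1$. Hence $U^+\di K=0$. The last two terms of $\mathrm dU$ are non-positive. On $\{U>0\}$ we have $U\le G\le U+\alpha\delta y$. By It\^o's formula and Young's inequality,
\[
\di(U^+)^2\le\bigl((\kappa-2\lambda)(U^+)^2+\kappa\delta^2y\bigr)\dt+2U^+v\di B.
\]
The process $U'=-G-\alpha\delta\psi(Y)$ is treated in the same way, with $K$ and $\tilde K$ interchanged. Its drift has the extra term $-\alpha\delta\lambda G\psi'(Y)$. This is non-positive on $\{U'>0\}$, because $G<0$ there and $\psi'\le0$. Adding the two inequalities and using \eqref{eq:y}, we obtain
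\[
\di\Phi\le\bigl((\kappa-2\lambda)\Phi+\kappa\delta^2z\bigr)\dt+\di N^1,\qquad\mathrm d\langle N^1\rangle\le\kappa\,\Phi\min(1,G^2+\delta^2y)\dt.
\]
We now fix $\lambda$ so that $\kappa-2\lambda=-1$. Since $\Phi_0=G_0^2$, this gives \eqref{eq:cPhi}. The bound on $\langle N^1\rangle$ follows from \eqref{eq:cost} and $\Phi\one_{t<\zeta}\dt\le\mathrm dH$.

For \eqref{eq:cD}, subtract from \eqref{eq:K} its analogue for $Y$. On $[0,\zeta)$ this gives
\[
\di(K-\tilde K)=\di\bigl(\Psi(X)-\Psi(Y)\bigr)+a'\dt+v'\di B,
\]
with $|\Psi(X)-\Psi(Y)|\le|G|y$ and $|a'|+|v'|\le\kappa|G|y$. Multiply by $g\le2\|\gamma\|_\infty$, integrate the first term by parts using \eqref{eq:gvar}, and put $N^2=\int_0^{\cdot\wedge\zeta}gv'\di B$. The first integral in $D_t$ is then bounded in absolute value by
\[
2\|\gamma\|_\infty|G_t|+\kappa\Bigl(|G_0|+\int_0^t|G|\di\mu+\int_0^{t\wedge\zeta}|G|y\ds\Bigr)+|N^2_t|.
\]
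By \eqref{eq:cG} and \eqref{eq:y}, we have $|G|y\le\kappa(\Phi+z\sqrt\Phi+\delta z)$ on $[0,\zeta)$, and $\int_0^tz\sqrt\Phi\ds\le\sqrt{H_tV_t}$. The second integral in $D_t$ is bounded by $\kappa\int_0^t\delta\di V$. This proves \eqref{eq:cD}.

Finally, $g^S\ge2/L$ after time $L$, while $\Lambda_{t\wedge\tau}\le\chi$. Hence
\[
K_{t\wedge\tau}\le K_{t\wedge\tau\wedge L}+L\chi/2.
\]
By \eqref{eq:K}, the first term on the right is at most $\kappa$ plus a stochastic integral with bracket at most $\kappa$. The same holds for $\tilde K_{t\wedge\tilde\tau}$, where by \eqref{eq:cost} the control adds at most $\kappa(1+H_t)$. Applying Lemma \ref{lem:occ} to $X$ up to $\tau$ and to $Y$ up to $\tilde\tau$ yields \eqref{eq:cV}.
\end{proof}

\begin{corollary}[Small perturbations]\label{cor:small}
There is $\eta_0>0$, depending only on $L$, with the following property. If $\eta\le\eta_0$, $|G_0|\le\eta$, and $\theta\le\infty$ is a stopping time with $\delta_\theta\le\eta$, then
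\[
\E H_\theta\le\kappa\eta^2\qquad\text{and}\qquad|G|^*_\theta+|D|^*_\theta\le\eta\,\Xi+\kappa H_\theta,\quad\text{where }\|\Xi\|_{4/3}\le\kappa.
\]
\end{corollary}
\begin{proof}
After localisation, \eqref{eq:cPhi} and \eqref{eq:cV} give $\E H_\theta\le\eta^2+\kappa\eta^2\E V_\theta$ and $\E V_\theta\le\kappa(1+\E H_\theta)$. For small $\eta_0$ it follows that $\E V_\theta\le\kappa$ and $\E H_\theta\le\kappa\eta^2$. Next,
\[
\E|N^1|^*_\theta\le\kappa\,\E\bigl[(|\Phi|^*_\theta H_\theta)^{1/2}\bigr]\le\tfrac12\E|\Phi|^*_\theta+\kappa\E H_\theta,
\]
so $\E|\Phi|^*_\theta\le\kappa\eta^2$ by \eqref{eq:cPhi}. Thus $|G|^*_\theta$, $|N^2|^*_\theta$ and $\sqrt{H_\theta}$ have $L^2$ norm at most $\kappa\eta$. By \eqref{eq:cV}, $V_\theta\le V'+\kappa H_\theta$ with $\|V'\|_2\le\kappa$. H\"older's inequality gives $\|\sqrt{H_\theta V'}\|_{4/3}\le\kappa\eta$. It remains to insert these bounds in \eqref{eq:cD}.
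\end{proof}

\subsection{Removing the control}

Now take $n$ such pairs $(X^i,Y^i)$, with inputs $(B^i,\chi^i)$ and a common environment $S$. A superscript $i$ refers to the $i$'th pair, and $\Phi^{(n)}$, $H^{(n)}$, $V^{(n)}$, $z^{(n)}$ denote averages over the pairs. Put $\mathbf Y=(Y^i,\tilde\Lambda^i,\chi^i)_{i\le n}$. Let $\bar{\mathbf X}=(\bar X^i,\bar\Lambda^i,\chi^i)_{i\le n}$ be the uncontrolled particles in the environment $J$, started from $\bar X^i_0=Y^i_0$.

\begin{lemma}[Change of measure]\label{lem:girsanov}
For every $u>0$ there is a process $\mathbf Y^u$ that agrees with $\mathbf Y$ on $\{t:H^{(n)}_t\le u\}$ and satisfies
\[
\Prob(\mathbf Y^u\in\mathcal B)\le e^{\kappa nu}\,\Prob(\bar{\mathbf X}\in\mathcal B)^{1/2}
\]
for all measurable sets $\mathcal B$ of paths on $[0,\infty)$. Moreover, the total variation distance between the laws of $\mathbf Y$ and $\bar{\mathbf X}$ is at most $\kappa(n\E H^{(n)}_\infty)^{1/2}$.
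\end{lemma}
\begin{proof}
Let $\theta=\inf\{t:H^{(n)}_t>u\}$ and $h^i_t=\lambda G^i_t\one_{t<\zeta^i\wedge\theta}/\sigma(t,Y^i_t)$. By \eqref{eq:cost},
\[
q:=\sum_{i=1}^n\int_0^\infty(h^i_t)^2\dt\le\kappa nH^{(n)}_\theta\le\kappa nu.
\]
Hence $\mathrm d\Q/\mathrm d\Prob=\exp(-\sum_i\int_0^\infty h^i\di B^i-q/2)$ defines an equivalent probability measure that agrees with $\Prob$ on $\mathcal F_0$. Under $\Q$, the processes $B^i+\int h^i\dt$ are independent Brownian motions. Let $\mathbf Y^u$ solve the uncontrolled equations driven by them. Then $\mathbf Y^u=\mathbf Y$ up to $\theta$, and the $\Q$-law of $\mathbf Y^u$ is the $\Prob$-law of $\bar{\mathbf X}$.

Since $\E^{\Q}[(\mathrm d\Prob/\mathrm d\Q)^2]\le e^{\kappa nu}$, the first claim follows by Cauchy--Schwarz. The relative entropy of $\Prob$ with respect to $\Q$ is $\E q/2$. Pinsker's inequality and $u\to\infty$ give the second claim.
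\end{proof}

\begin{lemma}[Dependence on the starting point]\label{lem:start}
For all $t\ge0$ and $f\in\mathcal M$, the function $x\mapsto\E[f(\bar X_t)\one_{t<\bar\tau}\mid\bar X_0=x]$ is $\kappa$-Lipschitz.
\end{lemma}
\begin{proof}
Take $n=1$, $S=J$, $X_0=x$ and $Y_0=x'$, with $\eta=|x-x'|\le\eta_0$. Up to $\zeta$, the two hazards agree with those obtained when the control is never switched off, and the latter are independent of $\chi$. For constants $a\le a'$ we have $\Prob(a<\chi\le a')=\E[a'\wedge\chi-a\wedge\chi]$. Therefore $\E|\one_{t<\tau}-\one_{t<\tilde\tau}|=\E|\Theta_t-\tilde\Theta_t|$. By \eqref{eq:ThetaD} and Corollary \ref{cor:small},
\[
\E\bigl|f(X_t)\one_{t<\tau}-f(Y_t)\one_{t<\tilde\tau}\bigr|\le\E|G_t|+\E|D_t|\le\kappa\eta.
\]
By Lemma \ref{lem:girsanov}, replacing $Y$ by the uncontrolled particle started from $x'$ changes the expectation by at most $\kappa\eta$.
\end{proof}

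\section{Uniform-in-time convergence}\label{sect:uniform}

From here on we use the coupling with $S=J^n$ and $Y^i_0=X^i_0$. Thus the $X^i$ are the true particles, $G^i_0=0$ and $\delta_t=|J^n-J|^*_t$. We write $\tilde I^n$ and $\tilde P^n$ for the killed proportion and the empirical measure of $(Y^i,\tilde\tau^i)_{i\le n}$.

\subsection{Compensating the killing times}

Put $m^i(x)=\one_{\chi^i\le x}-x\wedge\chi^i$. Let $M$, $\bar M$, $\tilde M$ and $M^\vee$ denote the process $\frac1n\sum_im^i(\Gamma^i_t)$ for $\Gamma^i=\Lambda^i$, $\bar\Lambda^i$, $\tilde\Lambda^i$ and $\Lambda^i\vee\tilde\Lambda^i$, respectively. Let $\Omega_0=\{\sum_i\chi^i\le2n\}$. By Chernoff's bound, $\Prob(\Omega_0^c)\le e^{-n/4}$.

\begin{lemma}[Martingale structure]\label{lem:mart}
Let $(\Gamma^i)$ be one of the families $(\Lambda^i)$, $(\bar\Lambda^i)$ or $(\Lambda^i\vee\tilde\Lambda^i)$. Then the $m^i(\Gamma^i)$ are martingales without common jumps, in a filtration whose initial $\sigma$-algebra contains all starting points and all Brownian paths. Each $m^i(\Gamma^i_t)$ has mean zero given all inputs other than $\chi^i$. Furthermore,
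\[
\Prob\Bigl(\Omega_0\cap\Bigl\{\sup_{t\ge0}\Bigl|\avg m^i(\Gamma^i_t)\Bigr|>v\Bigr\}\Bigr)\le2e^{-nv^2/8},\qquad v>0.
\]
\end{lemma}
\begin{proof}
Let $T^i$ be the time at which $\Gamma^i$ reaches $\chi^i$. Let $\mathcal H_t$ be generated by all $(X^j_0,B^j)$ and by the processes $\Gamma^j\wedge\chi^j$ and $\one_{T^j\le\cdot}$ on $[0,t]$. Fix $i$, and use hats for the whole construction carried out with $\chi^i$ replaced by $\infty$. It is a function of the other inputs, and its trajectories and hazards agree with the original ones up to $T^i$. Hence $m^i(\Gamma^i_t)=m^i(\hat\Gamma^i_t)$ and $\{s<T^i\}=\{\hat\Gamma^i_s<\chi^i\}$. On this event, every $\mathcal H_s$-measurable variable agrees with a function of the other inputs.

For constants $x\le x'$, the increment $m^i(x')-m^i(x)$ has mean zero and vanishes off $\{x<\chi^i\}$. Integrating out $\chi^i$ therefore gives both the martingale property and the conditional mean. If $T^i=T^j<\infty$ for some $j\ne i$, then $\chi^i=\hat\Gamma^i_{\hat T^j}$, which has probability zero.

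Thus $\sum_i\one_{T^i\le t}$ is a counting process with continuous compensator $\sum_i\Gamma^i_t\wedge\chi^i$, and
\[
\exp\Bigl(\vartheta\sum_im^i(\Gamma^i_t)-(e^\vartheta-1-\vartheta)\sum_i\Gamma^i_t\wedge\chi^i\Bigr)
\]
is a supermartingale for every $\vartheta\in\R$. On $\Omega_0$ the compensator is at most $2n$, so only $v\le2$ matters. The maximal inequality with $\vartheta=\pm v/4$ and $e^\vartheta-1-\vartheta\le\vartheta^2$ gives the claim.
\end{proof}

\subsection{Proof of Theorems \ref{thm:wp} and \ref{thm:main}}

Put $\eps=\sqrt{r/n}$ and $\eps_1=\eps+\dBL(\E P^n_0,P_0)$. The errors in Theorem \ref{thm:main} are bounded, so we may assume that $\eps_1\le\eps_0$ for a small $\eps_0\le1/2$ depending only on $L$. In particular, $\Prob(\Omega_0^c)\le e^{-r}$.

\medskip\noindent\emph{Step 1: the good event.} We claim that, with probability at least $1-\kappa e^{-r}$, the following hold for all $t\ge0$:
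\begin{gather}
\Phi^{(n)}_t+H^{(n)}_t\le\kappa\Bigl(\eps^2+\int_0^t\delta^2\di V^{(n)}\Bigr),\qquad V^{(n)}_t\le\kappa(1+H^{(n)}_t),\label{eq:g1}\\
\avg|N^{2,i}_t|\le\kappa\Bigl(\eps+\sqrt{H^{(n)}_t}+H^{(n)}_t\Bigr),\label{eq:g2}\\
|M_t|+|M^\vee_t|+|\tilde M_t|+|\tilde I^n_t-I_t|+\one_{t\in[t_0,t_0+1]}\,\dist(\tilde P^n_t,\nu_t)\le\kappa\Bigl(\eps_1+\sqrt{H^{(n)}_t}\Bigr).\label{eq:g3}
\end{gather}
Suppose that $N^i$ is a stochastic integral against $B^i$ for each $i$, and let $\vartheta>0$. By the exponential supermartingale, outside an event of probability $e^{-r}$,
\begin{equation}\label{eq:expmart}
\avg N^i_t\le\frac\vartheta{2n}\sum_{i=1}^n\langle N^i\rangle_t+\frac{\eps^2}\vartheta\qquad\text{for all }t\ge0.
\end{equation}
Average \eqref{eq:cPhi} and \eqref{eq:cV}, and apply \eqref{eq:expmart} with $\vartheta$ so small that the brackets are absorbed on the left. This gives \eqref{eq:g1} on $\Omega_0$.

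Next, let $\varphi^i=(\eps^2+H^{(n)}+(N^{2,i})^2)^{1/2}$. By It\^o's formula,
\[
\di\varphi^i\le\frac{\mathrm dH^{(n)}+\kappa\di H^i}{2(\eps^2+H^{(n)})^{1/2}}+\frac{N^{2,i}}{\varphi^i}\di N^{2,i}.
\]
After averaging, the first term integrates to at most $\kappa(\eps^2+H^{(n)}_t)^{1/2}$. The second has bracket at most $\kappa H^i$, so \eqref{eq:expmart} yields \eqref{eq:g2}.

In \eqref{eq:g3}, the terms $M$ and $M^\vee$ are covered by Lemma \ref{lem:mart}. For the others, define the non-decreasing and non-anticipative functional
\[
F_t(\mathbf Y)=\one_{\Omega_0}|\tilde M|^*_t+|\tilde I^n-\E\bar I^n|^*_t+\sup_{s\le t}\one_{s\in[t_0,t_0+1]}\,\dist(\tilde P^n_s,\E\bar P^n_s).
\]
Lemmas \ref{lem:indep} and \ref{lem:mart} give $\Prob(F_\infty(\bar{\mathbf X})>v)\le\kappa e^{-nv^2/32}$. Let $u_k=4^k\eps^2$ for $k\ge0$. By Lemma \ref{lem:girsanov}, for a large enough $\kappa_1$ depending only on $L$,
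\[
\Prob\bigl(\exists t:\ H^{(n)}_t\le u_k,\ F_t(\mathbf Y)>\kappa_1\sqrt{u_k}\,\bigr)\le\kappa e^{\kappa nu_k-\kappa_1^2nu_k/64}\le\kappa e^{-4^kr}.
\]
These probabilities sum to at most $\kappa e^{-r}$. Off their union, $F_t(\mathbf Y)\le\kappa_1(\eps+2(H^{(n)}_t)^{1/2})$ for all $t$. Finally, Lemma \ref{lem:start} gives
\[
|\E\bar I^n_t-I_t|\le\dist(\E\bar P^n_t,\nu_t)\le\kappa\,\dBL(\E P^n_0,P_0).
\]
This proves \eqref{eq:g3}.

\medskip\noindent\emph{Step 2: a pathwise inequality.} We now work on the good event, at times $t$ with $H^{(n)}_t\le1$. Set
\[
W_t=V^{(n)}_t+\mu_t+\avg\one_{\zeta^i\le t},\qquad Q_t=\eps_1+\Bigl(\int_0^t\delta_s^2\di W_s\Bigr)^{1/2}.
\]
By \eqref{eq:g1}, we have $W_t\le\kappa$ and $\Phi^{(n)}_t+H^{(n)}_t\le\kappa Q_t^2$. By Cauchy--Schwarz, $\int_0^t\delta\di W\le\kappa Q_t$. Averaging \eqref{eq:cG} therefore gives
\begin{equation}\label{eq:avgG}
\avg|G^i_t|\le\kappa Q_t+\alpha\delta_tz^{(n)}_t.
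\end{equation}
Since $|x-x'|=2(x\vee x')-x-x'$, we have the identity
\[
\avg|\one_{t<\tau^i}-\one_{t<\tilde\tau^i}|=2M^\vee_t-M_t-\tilde M_t+\avg|\Theta^i_t-\tilde\Theta^i_t|.
\]
We bound the last sum by \eqref{eq:ThetaD} and \eqref{eq:cD}. For this we use \eqref{eq:g2}, \eqref{eq:avgG} and $\frac1n\sum_i\sqrt{H^iV^i}\le\sqrt{H^{(n)}V^{(n)}}$. Together with \eqref{eq:g3}, this yields
\begin{equation}\label{eq:key}
|I^n_t-I_t|\le|\tilde I^n_t-I_t|+\avg|\one_{t<\tau^i}-\one_{t<\tilde\tau^i}|\le\kappa Q_t+2\alpha\|\gamma\|_\infty\,\delta_tz^{(n)}_t.
\end{equation}

\medskip\noindent\emph{Step 3: closing the estimate.} Convolve \eqref{eq:key} with $\varrho$. In the last term use $\varrho\le(\varrho-L)^++L$, together with \eqref{eq:kernel}, $z^{(n)}\le1$ and $z^{(n)}_s\ds\le\mathrm dW_s$. Since $Q$ and $\delta$ are non-decreasing, we get
\[
\delta_t\le\kappa Q_t+(1-1/L)\delta_t+\kappa\int_0^t\delta\di W.
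\]
Hence $\delta_t\le\kappa Q_t$, that is,
\[
\delta_t^2\le\kappa\eps_1^2+\kappa\int_0^t\delta_s^2\di W_s.
\]
As $\delta$ is continuous, Gr\"onwall's inequality applies despite the jumps of $W$. It gives $\delta_t^2\le\kappa\eps_1^2e^{\kappa W_t}\le\kappa\eps_1^2$, and therefore $Q_t\le\kappa\eps_1$ and
\begin{equation}\label{eq:Hfinal}
H^{(n)}_t\le\kappa\eps_1^2.
\end{equation}
If $\eps_0$ is small, the right-hand side is less than $1$. Since $H^{(n)}$ is continuous and starts at zero, it never reaches $1$, so all of the above holds for every $t\ge0$.

Now \eqref{eq:key} bounds $|I^n-I|^*_\infty$, and $|A^n-A|^*_\infty=\alpha\delta_\infty$. Furthermore,
\[
\dist(P^n_t,\tilde P^n_t)\le\avg\bigl(|G^i_t|+|\one_{t<\tau^i}-\one_{t<\tilde\tau^i}|\bigr)\le\kappa\eps_1.
\]
With \eqref{eq:g3}, this proves Theorem \ref{thm:main}.

To obtain \eqref{eq:stab}, take i.i.d.\ starting points with law $P_0'$. Apply Theorem \ref{thm:main} to both $P_0$ and $P_0'$ with a fixed large $r$, and let $n\to\infty$. This completes the proof of Theorem \ref{thm:wp}.\qed

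\section{Gaussian fluctuations}\label{sect:clt}

In this section we work under the hypotheses of Theorem \ref{thm:clt}. By Theorem \ref{thm:main} and \eqref{eq:Hfinal}, the variables $|\xi^n|^*_\infty$ are bounded in every $L^p$, and $nH^{(n)}_\infty$ is bounded in probability. Lemma \ref{lem:girsanov} then lets us transfer small probabilities from the independent particles to the controlled ones:
\begin{equation}\label{eq:contig}
\Prob(\mathbf Y\in\mathcal B)\le\Prob(nH^{(n)}_\infty>m)+e^{\kappa m}\,\Prob(\bar{\mathbf X}\in\mathcal B)^{1/2},\qquad m>0.
\end{equation}

\subsection{Linear response of the mean-field particle}

We call $t$ a \emph{contact time} if $\bar X_t=A_t$.

\begin{lemma}[Path properties]\label{lem:contact}
For each $t>0$ we have $\Prob(\bar X_t=A_t)=0$. Moreover, almost surely:
\begin{enumerate}
\item[(i)] every contact time lies in the support of $\mathrm d\bar K$;
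\item[(ii)] for almost every $t$, both $b(t,\cdot)$ and $\sigma(t,\cdot)$ are differentiable at $\bar X_t$;
\item[(iii)] either $\bar\Lambda_\infty=\infty$, or $\bar X_t>\alpha+1$ for all large $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that $A$ is locally $\frac12$-H\"older. Let $h\le1$. Integrating \eqref{eq:K} between the first and last contact times in $[(t-h)^+,t]$ gives $\E[\bar K_t-\bar K_{(t-h)^+}]\le A_t-A_{t-h}+\kappa\sqrt h$. Hence $w_t=I_t-I_{t-h}$ satisfies $w\le\kappa(\varrho*w+\sqrt h)$. By \eqref{eq:weight}, $w\le\kappa_T\sqrt h$ on $[0,T]$, and the same follows for $A_t-A_{t-h}=\alpha(\varrho*w)_t$.

Now fix $t>0$. On $\{\bar X_t=A_t\}$ we have $\bar X_t-\bar X_s\le A_t-A_s$ for $s\le t$. Since $\bar K$ is non-decreasing, on this event
\[
h^{-1/2}\int_{t-hu}^t\sigma(s,\bar X_s)\di B_s\le\kappa_t\sqrt u+o(1)\qquad\text{uniformly in }u\in[0,1],\text{ as }h\downarrow0.
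\]
By Doob's inequality, replacing $\bar X_s$ by $\bar X_{t-h}$ in the integrand changes the left-hand side by a term that vanishes uniformly in probability. Given $\mathcal F_{t-h}$, the resulting process in $u$ is a Brownian motion run with a deterministic continuous clock $q(u)\ge u/L^2$. Thus, for every $\eta>0$,
\[
\Prob(\bar X_t=A_t)\le\Prob\bigl(B_v\le\kappa_tL\sqrt v+\eta\text{ for all }v\le L^{-2}\bigr).
\]
By the law of the iterated logarithm, the right-hand side tends to zero as $\eta\downarrow0$.

For (i), let $\theta$ be the first contact time from a given rational time onwards. On $\{\theta<\infty\}$, a time change and the same law show that $\int_\theta^{\theta+u}(b\ds+\sigma\di B)$ is negative for arbitrarily small $u$. Since $A$ is non-decreasing, $\bar K$ must increase immediately after $\theta$. Every contact time is a limit of such times.

For (ii), the exceptional set of points $(t,x)$ is Lebesgue-null. An It\^o process with bounded drift, and with diffusion coefficient bounded above and below, spends zero time in such a set by Krylov's estimate \cite[Chapter 2]{Kry80}. We apply this, after localisation, to the unreflected diffusions started from $\bar X$ at rational times. Almost every $t$ is not a contact time, and near such a $t$ the process $\bar X$ agrees with one of them.

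For (iii), if $\bar\Lambda_\infty<\infty$ then $\bar K_\infty<\infty$. Lemma \ref{lem:occ} and the strong law for martingales give $O_\infty=\int_0^\infty\one_{\bar X_s\le R}\ds<\infty$ on this event. The semimartingale $\psi(\bar X_t-1)$ has no reflection term, and the variation of its drift and its bracket are at most $\kappa O_\infty$. It therefore converges, and the limit is zero because $O_\infty<\infty$.
\end{proof}

Let $l(t)$ be the last contact time in $[0,t]$, with $l(t)=0$ if there is none. Let $\mathcal E$ be the stochastic exponential of
\[
Z_t=\int_0^t\partial_xb(s,\bar X_s)\ds+\int_0^t\partial_x\sigma(s,\bar X_s)\di B_s.
\]
For a deterministic environment $j$, define
\begin{gather*}
\dot X_t=\alpha\,j_{l(t)}\,\mathcal E_t/\mathcal E_{l(t)},\qquad\dot K_t=\dot X_t-\int_0^t\dot X_s\di Z_s,\\
\dot\Lambda_t=g_t\dot K_t-\int_0^t\dot K_s\di g_s+2\int_0^t\partial_c\gamma(s,C_s)(j_s-j_{s-\bar d})\di\bar K_s.
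\end{gather*}

\begin{prop}[Linear response]\label{prop:response}
Let $(X^\eps,K^\eps,\Lambda^\eps)$ be the particle in the environment $J+\eps j$. For each $t$, as $\eps\downarrow0$,
\[
\eps^{-1}(X^\eps_t-\bar X_t)\to\dot X_t\quad\text{and}\quad\eps^{-1}(\Lambda^\eps_t-\bar\Lambda_t)\to\dot\Lambda_t\quad\text{in }L^1.
\]
Consequently, the derivative \eqref{eq:response} exists and equals
\begin{equation}\label{eq:Lformula}
\mathcal L^\phi_tj=\E\bigl[e^{-\bar\Lambda_t}\bigl(\phi'(\bar X_t)\dot X_t-\phi(\bar X_t)\dot\Lambda_t\bigr)\bigr].
\end{equation}
It is linear in $j$ and continuous in $t$, and $|\mathcal L^\phi_tj|\le\kappa_{T,\phi}|j|^*_t$ for $t\le T$.
\end{prop}
\begin{proof}
Put $x^\eps=(X^\eps-\bar X)/\eps$ and $k^\eps=(K^\eps-\bar K)/\eps$. Then $\mathrm dx^\eps=x^\eps\di Z^\eps+\di k^\eps$, where $Z^\eps$ is defined like $Z$ but with the difference quotients of $b$ and $\sigma$ between $\bar X$ and $X^\eps$ whenever these points differ. The quotients are bounded by $L$. By Lemmas \ref{lem:lip} and \ref{lem:contact}(ii), they converge in $\mathrm dt\otimes\Prob$-measure on bounded intervals. Hence the stochastic exponential $\mathcal E^\eps$ of $Z^\eps$ tends to $\mathcal E$ locally uniformly in probability.

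Let $\Upsilon=x^\eps/\mathcal E^\eps$ and $w^\eps=\alpha j/\mathcal E^\eps$. Then $\mathrm d\Upsilon=\mathrm dk^\eps/\mathcal E^\eps$ and $\Upsilon_0=w^\eps_0=0$. When $\bar X$ is on its barrier, we have $\Upsilon\ge w^\eps$. When $X^\eps$ is on its barrier, we have $\Upsilon\le w^\eps$. Let $l^\eps(t)$ be the analogue of $l(t)$ for $X^\eps$. Since $\Upsilon$ is non-decreasing on $[l(t),t]$ and non-increasing on $[l^\eps(t),t]$,
\[
w^\eps_{l(t)}\le\Upsilon_t\le w^\eps_{l^\eps(t)}.
\]

We claim that $l^\eps(t)\to l(t)$ in probability for $t>0$. Pass to a subsequence along which $X^\eps$ and $K^\eps$ converge uniformly on $[0,t]$ almost surely. Then $\limsup l^\eps(t)\le l(t)$, because $\bar X>A$ on $(l(t),t]$. If $l(t)>0$, then by Lemma \ref{lem:contact} it lies in $(0,t)$ and in the support of $\mathrm d\bar K$. So $K^\eps$ eventually increases in every neighbourhood of $l(t)$, which proves the claim.

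It follows that $x^\eps_t\to\dot X_t$ in probability, and by Lemma \ref{lem:lip} in every $L^p$. By dominated convergence, $k^\eps_t=x^\eps_t-\int_0^tx^\eps\di Z^\eps\to\dot K_t$ in $L^2$. Finally,
\[
\frac{\Lambda^\eps_t-\bar\Lambda_t}\eps=g_tk^\eps_t-\int_0^tk^\eps_s\di g_s+\int_0^t\frac{g^{J+\eps j}_s-g_s}\eps\di K^\eps_s,
\]
and the last integrand converges uniformly to a continuous limit. So the left-hand side tends to $\dot\Lambda_t$ in probability, and it is bounded in $L^2$ by Lemma \ref{lem:lip}. This gives \eqref{eq:Lformula}. The same lemma gives the stated bound, and hence continuity at $t=0$. At a given $t>0$, the function $l$ is almost surely locally constant, so continuity follows by dominated convergence.
\end{proof}

\subsection{Tightness and linearisation}

We call a sequence of c\`adl\`ag processes on $[0,\infty]$, started at zero, \emph{asymptotically continuous} if the following holds. For every $\eta>0$, one can cut $[0,\infty]$ into finitely many closed intervals so that, for all large $n$, the oscillation on each of them is at most $\eta$ with probability at least $1-\eta$. Such a sequence is tight, with limits that are continuous on $[0,\infty]$. The property is preserved under sums.

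\begin{prop}[Tightness]\label{prop:tight}
The sequence $\xi^n$ is asymptotically continuous.
\end{prop}
\begin{proof}
We decompose
\[
\xi^n=\sqrt n\,M+\sqrt n\,(\tilde I^n-\tilde M-I)+\Delta^n,\qquad\Delta^n=\frac1{\sqrt n}\sum_{i=1}^n(\Theta^i-\tilde\Theta^i).
\]
By Lemma \ref{lem:mart}, $\sqrt nM$ is a martingale with jumps of size $n^{-1/2}$. Its quadratic variation $I^n$ tends to the continuous function $I$. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK86}, it has a continuous limit on bounded intervals. Doob's inequality gives
\[
\limsup_{n\to\infty}\,n\,\E\sup_{t\ge T}|M_t-M_T|^2\le4(I_\infty-I_T).
\]
So $\sqrt nM$ is asymptotically continuous. The same holds for $\sqrt n\bar M$, and for $\sqrt n(\bar I^n-I)$ by Donsker's theorem. By \eqref{eq:contig}, it then holds for the second term of the decomposition.

It remains to treat $\Delta^n$. Let $\theta=\inf\{t:|\xi^n_t|>m\}$. Then $\Prob(\theta<\infty)$ is small for large $m$, uniformly in $n$, and $\delta_{t\wedge\theta}\le mn^{-1/2}\int_0^t\varrho(s)\ds$. For large $n$, Corollary \ref{cor:small} gives
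\[
\E|\Delta^n|^*_{h\wedge\theta}\le\kappa m\int_0^h\varrho(s)\ds.
\]
This handles a short initial interval $[0,h]$. For an interval $\mathcal J\subset[h,\infty]$, let $\pi_{\mathcal J}$ be the fraction of indices $i$ for which $\Theta^i$ or $\tilde\Theta^i$ is not constant on $\mathcal J$. On $\{\theta=\infty\}$, Corollary \ref{cor:small} with $\eta=m/\sqrt n$ and H\"older's inequality bound the oscillation of $\Delta^n$ on $\mathcal J$ by
\[
2m\Bigl(\avg(\Xi^i)^{4/3}\Bigr)^{3/4}\pi_{\mathcal J}^{1/4}+\kappa\sqrt n\,H^{(n)}_\infty.
\]
The factor in front of $\pi_{\mathcal J}^{1/4}$ is bounded in probability and does not depend on $\mathcal J$. The last term vanishes in probability. So it suffices, given $p>0$, to cut $[h,\infty]$ into finitely many intervals with $\Prob(\pi_{\mathcal J}>3p,\ \theta=\infty)\to0$.

By Lemma \ref{lem:contact} and the compactness of $[h,\infty]$, we can choose the intervals and a number $a\in(0,1]$ so that each event
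\begin{equation}\label{eq:active}
\bigl\{\bar X_t\le A_t+a\text{ and }\bar\Lambda_t\le\chi+1\text{ for some finite }t\in\mathcal J\bigr\}
\end{equation}
has probability at most $p$. By the law of large numbers and \eqref{eq:contig}, with probability tending to one, at most $2pn$ of the triples $(Y^i,\tilde\Lambda^i,\chi^i)$ satisfy \eqref{eq:active}.

If $\tilde\Theta^i$ is not constant on $\mathcal J$, then the $i$'th triple satisfies \eqref{eq:active}. If $\Theta^i$ is not constant on $\mathcal J$, then $X^i_t=A^n_t$ for some $t\in\mathcal J$ with $t<\tau^i$. The triple then again satisfies \eqref{eq:active}, provided that $|G^i|^*_\infty+|D^i|^*_\infty+\alpha\delta_\infty\le a$. By Corollary \ref{cor:small} and Markov's inequality, on $\{\theta=\infty\}$ the fraction of indices violating this condition vanishes in probability.
\end{proof}

\begin{prop}[Linearisation]\label{prop:lin}
For every $t\ge0$ and $\phi\in C^1_b(\R)$,
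\[
\sqrt n\,\langle P^n_t-\bar P^n_t,\phi\rangle-\mathcal L^\phi_t(\varrho*\xi^n)\to0\qquad\text{in probability}.
\]
\end{prop}
\begin{proof}
For an environment $S$, let $X^{i,S}$ and $\Lambda^{i,S}$ refer to the particle in $S$ with the $i$'th inputs, and set
\[
F^i(S)=\bigl(\phi(X^{i,S}_t)-\phi(\bar X^i_t)\bigr)\one_{t<\bar\tau^i}-\phi(\bar X^i_t)\bigl(\Lambda^{i,S}_t\wedge\chi^i-\bar\Lambda^i_t\wedge\chi^i\bigr).
\]
Then $\phi(X^i_t)\one_{t<\tau^i}-\phi(\bar X^i_t)\one_{t<\bar\tau^i}=F^i(J^n)-e^i_1+e^i_2$, where
\[
e^i_1=\phi(\bar X^i_t)\bigl(m^i(\Lambda^i_t)-m^i(\bar\Lambda^i_t)\bigr),\qquad e^i_2=\bigl(\phi(X^i_t)-\phi(\bar X^i_t)\bigr)(\one_{t<\tau^i}-\one_{t<\bar\tau^i}).
\]
By Lemma \ref{lem:lip}, both $X^i_t-\bar X^i_t$ and $\Lambda^i_t-\bar\Lambda^i_t$ are $O(n^{-1/2})$ in $L^2$. Also $\Prob(\bar\Lambda^i_t=\chi^i)=0$. Hence $\|e^i_1\|_2\to0$ and $\sqrt n\,\|e^i_2\|_1\to0$, uniformly in $i$ by exchangeability.

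The $e^i_1$ are orthogonal. To see this, take $i\ne k$ and condition on the starting points and the Brownian paths. By Lemma \ref{lem:mart}, the products $m^i(\Lambda^i_t)m^k(\Lambda^k_t)$ and $m^i(\bar\Lambda^i_t)m^k(\bar\Lambda^k_t)$ have mean zero, as the factors are square-integrable martingales of finite variation without common jumps. The product $m^i(\Lambda^i_t)m^k(\bar\Lambda^k_t)$ has mean zero by integrating out $\chi^i$. Thus $n^{-1/2}\sum_i(e^i_2-e^i_1)\to0$ in $L^1$.

Write $\mathcal T^n(j)=n^{-1/2}\sum_iF^i(J+j/\sqrt n)$ and $j^n=\varrho*\xi^n=\sqrt n(J^n-J)$. We must show that $\mathcal T^n(j^n)-\mathcal L^\phi_tj^n\to0$. For a deterministic $j$, the variables $\sqrt nF^i(J+j/\sqrt n)$ are i.i.d.\ and bounded in $L^2$. By Proposition \ref{prop:response}, their mean tends to \eqref{eq:Lformula}. So $\mathcal T^n(j)\to\mathcal L^\phi_tj$ in $L^2$.

For $h>0$, let $j^{n,h}$ vanish on $(-\infty,h]$ and be linear between consecutive multiples of $h$. Its value at $(k+1)h$ is a point of $h\mathbb Z\cap[-1/h,1/h]$ nearest to $j^n_{kh}$. Because of the delay, $j^{n,h}$ is adapted. On $[0,t]$ it ranges over a finite set of paths that does not depend on $n$. On the event that it equals one of these paths $j$, pathwise uniqueness gives $\mathcal T^n(j^{n,h})=\mathcal T^n(j)$. Therefore $\mathcal T^n(j^{n,h})-\mathcal L^\phi_tj^{n,h}\to0$ in probability. By Lemma \ref{lem:lip} and Proposition \ref{prop:response},
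\[
\E|\mathcal T^n(j^n)-\mathcal T^n(j^{n,h})|+\E|\mathcal L^\phi_t(j^n-j^{n,h})|\le\kappa_{t,\phi}\bigl\||j^n-j^{n,h}|^*_t\bigr\|_4.
\]
Finally, $|j^n|\le|\xi^n|^*_\infty$ and $|j^n_{s+u}-j^n_s|\le|\xi^n|^*_\infty\|\varrho(\cdot+u)-\varrho\|_{L^1(\R)}$. Since translation is continuous in $L^1$, the right-hand side of the last display tends to zero as $h\downarrow0$, uniformly in $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}

By Donsker's theorem and the central limit theorem, $\sqrt n(\bar I^n-I)$ and finitely many variables $\sqrt n\langle\bar P^n_t-\nu_t,\phi\rangle$ converge jointly to $\mathbb B(I)$ and $\mathbb G_t(\phi)$. By Proposition \ref{prop:tight}, every subsequence has a further subsequence along which $\xi^n$ converges jointly with them, to a process $\xi$ that is continuous on $[0,\infty]$. Proposition \ref{prop:lin} with $\phi=\one$ shows that \eqref{eq:volterra} holds almost surely for each $t$, and hence for all $t$ by continuity.

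By Proposition \ref{prop:response} and \eqref{eq:weight}, the linear map $u\mapsto\mathcal L^{\one}(\varrho*u)$ is a contraction on $C[0,T]$ for a suitable norm $[\cdot]_\beta$. Thus $\xi|_{[0,T]}$ is the image of $\mathbb B(I)|_{[0,T]}$ under a bounded linear bijection. This identifies the limit and shows that it is centred Gaussian, including $\xi_\infty=\lim_{t\to\infty}\xi_t$. The claim for $A^n$ follows from $\sqrt n(A^n-A)=\alpha\varrho*\xi^n$, and the claim for $P^n$ from Proposition \ref{prop:lin}.

By uniform integrability, $\E|\xi^n|^*_T\to\E|\xi|^*_T<\infty$. If $I_T>0$, then $\mathbb B(I)$ does not vanish identically on $[0,T]$, so neither does $\xi$.\qed

\section{Proof of Proposition \ref{prop:sharp}}\label{sect:sharp}

\subsection{Vanishing reactivity}

We construct a system in which a fluctuation of order $n^{-1/2}$ starts a second wave that the limit does not have. Take $\alpha=0$, $b=-1$, $\sigma=1$, $\bar d=3$ and $\varrho=2\cdot\one_{[0,1/2]}$. Let $P_0$ be the exponential law with rate $2$. Then the $X^i$ are independent stationary reflected Brownian motions with drift. Put $p=\frac12\Prob(K^1_1\ge1)>0$.

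Choose a Lipschitz function $\gamma_0\ge0$, supported in $[0,1/2]$, such that the mean-field solution with reactivity $\gamma_0(t)$ satisfies $0<I_\infty\le p/4$. Its contagiousness $C$ is Lipschitz, equals $I_1=I_\infty$ on $[1,3]$, and vanishes on $[4,\infty)$. Now let
\[
\gamma(t,c)=\gamma_0(t)+\frac8p\,\bigl((t-1)^+\wedge1\bigr)\bigl((c-C_t)^+\wedge1\bigr).
\]
The mean-field solution for $\gamma$ is the same $I$.

Set $Z_1=n(I^n_1-I_1)$ and $Z_k=n(I^n_k-I^n_{k-1})$ for $k=3,5,\ldots$. Since $C^n_t\ge I^n_{t-1/2}-I^n_{t-3}$, we have $C^n-C\ge Z_k/n$ on $[k+1,k+2]$ for every odd $k$. The particles are independent on $[0,1]$, so $\Prob(Z_1\ge n^{1/4})\to1/2$. By Hoeffding's inequality, with probability tending to one, for every $k\le n$ at least $pn$ indices satisfy $K^i_{k+2}-K^i_{k+1}\ge1$.

Condition on trajectories with this property and on the killings up to time $k+1$. Suppose that $0<Z_k\le pn/16$ and $I^n_{k+1}\le p/2$. Then at least $pn/2$ living particles accumulate a hazard of at least $16Z_k/(pn)$ during $[k+1,k+2]$. Their remaining thresholds are independent standard exponentials. Hence $Z_{k+2}$ dominates a binomial variable with mean at least $4Z_k$. By Chernoff's bound, $Z_{k+2}\ge2Z_k$ with conditional probability at least $1-e^{-Z_k/2}$.

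So, with probability at least $1/2-o(1)$, we have $Z_1\ge n^{1/4}$ and the $Z_k$ double until $Z_k>pn/16$ or $I^n_{k+1}>p/2$. In both cases $I^n_\infty-I_\infty\ge p/16$. This proves (i).

\subsection{Concentrating kernels}

If $2\alpha\gamma<1$, then \eqref{eq:kernel} holds for all kernels with one $L$. Suppose that $2\alpha\gamma\ge1$. Since Theorem \ref{thm:main} implies \eqref{eq:stab}, it suffices to show that no single constant works in \eqref{eq:stab}. Fix a small $t$, let $\varrho$ be supported in $[0,t^2]$, and let $P_0$ be the unit mass at $0$. Below, the constants $c_k>0$ depend only on $\alpha$ and $g=2\gamma$.

For $s\le t$ we have $I_s\ge g\E\bar K_s-\frac12g^2\E\bar K_s^2$ and $\E\bar K_s=\E\bar X_s$. Also $\bar K_s\le\alpha I_t+|B|^*_t$, and $gA_s\ge I_{s-t^2}$ because $g\alpha\ge1$. Therefore
\begin{equation}\label{eq:crit}
g\,\E[\bar X_s-A_s]\le I_s-I_{s-t^2}+c_1(I_t^2+t).
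\end{equation}
Let $u=\min\{t/2,(t/I_t)^2\}$. The integrals of $I_s-I_{s-t^2}$ and $A_s-A_{s-u}$ over $[t/2,t]$ are at most $t^2$ and $\alpha uI_t$, respectively. By Markov's inequality, some $s\in[t/2,t]$ satisfies both
\[
I_s-I_{s-t^2}\le8t\qquad\text{and}\qquad A_s-A_{s-u}\le8\alpha uI_t/t\le8\alpha\sqrt u.
\]
For this $s$ we have $\bar X_s-A_s\ge(B_s-B_{s-u}-8\alpha\sqrt u)^+$. So \eqref{eq:crit} gives $\sqrt u\le c_2(I_t^2+t)$. For small $t$, this forces $I_t\ge c_3t^{1/3}$.

Now let $P_0'$ be the unit mass at $x=t^{2/5}$. As long as $I'\le x/(2\alpha)$, the front stays below $x/2$. Up to time $t$ we then have $I'\le\Prob(\min_{s\le t}B_s\le-x/2)\le e^{-x^2/8t}$, which is less than $x/(2\alpha)$ for small $t$. By continuity, $I'_t\le x/(2\alpha)$. Since $\dBL(P_0,P_0')\le x$,
\[
\frac{\dist(\nu_t,\nu_t')}{\dBL(P_0,P_0')}\ge c_3t^{-1/15}-\frac1{2\alpha}\to\infty\qquad\text{as }t\downarrow0.
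\]
This proves (ii).

\subsection{Survivors in a moving well}

Take $\alpha=0$, $\gamma=\sigma=1$, $X^i_0=1$ and $b(t,x)=1-\frac12\tanh(x-t)$. Since $b\ge1/2$, each particle eventually stops visiting the origin, and $I_\infty<1$. Hence, for some integer $k$, the vector $(X^i_t-t)_{i\le n}$ agrees from time $k$ onwards with the positive recurrent diffusion on $\R^n$ whose coordinates have drift $-\frac12\tanh$. It follows that all its coordinates exceed any given level simultaneously at arbitrarily large times. In the same way, the laws of $\bar X_t-t$ are tight. Testing against $f(x)=(x-t-a)^+\wedge1$ and letting $a\to\infty$ gives
\[
\sup_{t\ge0}\dist(P^n_t,\nu_t)\ge1-I^n_\infty\qquad\text{almost surely}.
\]
By Theorem \ref{thm:main}, the right-hand side tends to $1-I_\infty>0$. This proves (iii).\qed

\begin{thebibliography}{vdVW96}

\bibitem[Bar20]{Bar20}
C.~L. Barnes.
\newblock Hydrodynamic limit and propagation of chaos for Brownian particles reflecting from a Newtonian barrier.
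\newblock {\em Ann. Appl. Probab.}, 30(4):1582--1613, 2020.

\bibitem[BFH26]{BFH26}
T.~Blore, D.~G.~M. Flynn, and B.~Hambly.
\newblock Particle systems and the supercooled Stefan problem: Long time behaviour and fluctuations.
\newblock Preprint, arXiv:2611.17200, 2026.

\bibitem[BS22]{BS22}
G.~Baker and M.~Shkolnikov.
\newblock Zero kinetic undercooling limit in the supercooled Stefan problem.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 58(2):861--871, 2022.

\bibitem[CF15]{CF15}
Z.-Q. Chen and W.-T.~L. Fan.
\newblock Functional central limit theorem for Brownian particles in domains with Robin boundary condition.
\newblock {\em J. Funct. Anal.}, 269(12):3765--3811, 2015.

\bibitem[DKW56]{DKW56}
A.~Dvoretzky, J.~Kiefer, and J.~Wolfowitz.
\newblock Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator.
\newblock {\em Ann. Math. Statist.}, 27(3):642--669, 1956.

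\bibitem[DZ05]{DZ05}
J.-D. Deuschel and L.~Zambotti.
\newblock Bismut--Elworthy's formula and random walk representation for SDEs with reflection.
\newblock {\em Stochastic Process. Appl.}, 115(6):907--925, 2005.

\bibitem[EK86]{EK86}
S.~N. Ethier and T.~G. Kurtz.
\newblock {\em Markov processes: characterization and convergence}.
\newblock Wiley, New York, 1986.

\bibitem[FS22]{FS22}
E.~Fausti and A.~S{\o}jmark.
\newblock An interacting particle system for the front of an epidemic advancing through a susceptible population.
\newblock Preprint, arXiv:2210.09286, 2022.

\bibitem[FS26]{FS26}
E.~Fausti and A.~S{\o}jmark.
\newblock A free boundary problem for the mean-field limit of diffusing particles with nonlinear boundary reactivity.
\newblock Preprint, arXiv:2604.12797, 2026.

\bibitem[HM22]{HM22}
B.~Hambly and J.~Meier.
\newblock McKean--Vlasov equations with positive feedback through elastic stopping times.
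\newblock {\em Electron. Commun. Probab.}, 27:Paper No. 41, 2022.

\bibitem[HMS11]{HMS11}
M.~Hairer, J.~C. Mattingly, and M.~Scheutzow.
\newblock Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations.
\newblock {\em Probab. Theory Related Fields}, 149:223--259, 2011.

\bibitem[Jab19]{Jab19}
J.-F. Jabir.
\newblock Rate of propagation of chaos for diffusive stochastic particle systems via Girsanov transformation.
\newblock Preprint, arXiv:1907.09096, 2019.

\bibitem[Kry80]{Kry80}
N.~V. Krylov.
\newblock {\em Controlled diffusion processes}.
\newblock Springer, New York, 1980.

\bibitem[KS20]{KS20}
A.~Kulik and M.~Scheutzow.
\newblock Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach.
\newblock {\em Ann. Probab.}, 48(6):3041--3076, 2020.

\bibitem[Lac18]{Lac18}
D.~Lacker.
\newblock On a strong form of propagation of chaos for McKean--Vlasov equations.
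\newblock {\em Electron. Commun. Probab.}, 23:Paper No. 45, 2018.

\bibitem[LR19]{LR19}
D.~Lipshutz and K.~Ramanan.
\newblock Pathwise differentiability of reflected diffusions in convex polyhedral domains.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 55(3):1439--1476, 2019.

\bibitem[LS20]{LS20}
S.~Ledger and A.~S{\o}jmark.
\newblock Uniqueness for contagious McKean--Vlasov systems in the weak feedback regime.
\newblock {\em Bull. Lond. Math. Soc.}, 52(3):448--463, 2020.

\bibitem[McD89]{McD89}
C.~McDiarmid.
\newblock On the method of bounded differences.
\newblock In {\em Surveys in combinatorics, 1989}, pages 148--188. Cambridge University Press, 1989.

\bibitem[vdVW96]{vdVW96}
A.~W. van~der Vaart and J.~A. Wellner.
\newblock {\em Weak convergence and empirical processes}.
\newblock Springer, New York, 1996.

\end{thebibliography}

\end{document}
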